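# Integral operators into $H^\infty$: automatic continuity, sharp radial estimates and compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_gf(z)=\int_0^z fg'$. We improve the main theorem of Contreras, Peláez, Pommerenke and Rättyä on $T_g:X\to H^\infty$. We prove its continuity statement under much weaker hypotheses. For Hardy, Bergman and growth spaces, including $H^\infty$, we find the sharp radial estimates satisfied by every symbol of a bounded operator. We obtain an explicit boundedness criterion for finitely valent symbols and show that no size condition on $g'$ can work for all symbols. We also answer two questions of those authors on compactness.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary with normalized length $|\cdot|$, and $A$ the disc algebra. Banach spaces of analytic functions are assumed to have bounded point evaluations. Let $T(X,Z)$ be the set of $g$ for which $T_g:X\to Z$ is bounded.

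### Known results

The main theorem of [CPPR] (Theorem 1.1 there) has two parts.

1. If $X^*\simeq Y$ under a coefficient pairing, then $g\in T(X,H^\infty)$ if and only if the kernels representing the functionals $f\mapsto T_gf(z)$ are bounded in $Y$.
2. If $X$ is reflexive, contains $H^\infty$, and has uniformly bounded dilations $f\mapsto f(r\,\cdot)$, then $T(X,H^\infty)=T(X,A)$.

It is hard to read off from part 1 what boundedness says about $g$. Anderson, Jovovic and Smith [AJS] observed that bounded radial variation,
$$\sup_{\xi\in\mathbb T}\int_0^1|g'(r\xi)|\,dr<\infty,$$
suffices for $X=H^\infty$, and asked whether it is necessary. Smith, Stolyarov and Volberg [SSV] proved that it is necessary for univalent $g$. Their paper also contains a counterexample for general $g$, due to Nazarov, Ivanisvili, Logunov and Stolyarov.

The univalent theorem was extended to growth spaces and to compactness in [E]; see also [L]. Symbols with nonnegative coefficients are treated in [CPPR, PRW1, PRW2]. For arbitrary symbols, the only earlier necessary size conditions we know come from $g\in H^\infty$ and the pointwise bound (4) below.

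### New results

**Theorem A.** *Let $X$ be a Banach space of analytic functions in which the polynomials are dense. Let $E$ be the set of $\xi\in\mathbb T$ for which $P\mapsto P(\xi)$ is bounded on polynomials in the norm of $X$.*

*If $g\in T(X,H^\infty)$ and $f\in X$, then $T_gf$ has a limit at every point of $\mathbb T\setminus E$. In particular, $T(X,H^\infty)=T(X,A)$ if $E=\emptyset$. If rotations act isometrically on $X$, then*
$$T(X,H^\infty)=T(X,A)\iff X\not\subset A .$$

This contains part 2 above (see §2). It also covers the Dirichlet space, VMOA and the little Bloch space, none of which contains $H^\infty$.

For the remaining results fix
$$1<p\le\infty,\qquad \frac1p+\frac1q=1,\qquad 0\le\beta<\frac1q,\qquad s=\frac1q-\beta,\qquad \kappa=2\beta q-1 .$$
Let $X$ be

- the Hardy space $H^p$, if $\beta=0$;
- the Bergman space $A^p_{\beta p-1}$, with weight $(1-|z|^2)^{\beta p-1}$, if $\beta>0$ and $p<\infty$;
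- the space normed by $\sup(1-|z|^2)^\beta|f(z)|$, if $p=\infty$.

This includes every standard Bergman space with $p>1$ that admits nonconstant symbols [CPPR, Theorem 1.3]. Write $\|T_g\|$ for the norm from $X$ to $H^\infty$. Constants may depend on $p$ and $\beta$. Put
$$m_g(z)=(1-|z|^2)^s|g'(z)|,\qquad V_g(\xi)=\int_0^1\frac{m_g(r\xi)^q}{1-r^2}\,dr=\int_0^1\frac{|g'(r\xi)|^q}{(1-r^2)^{\beta q}}\,dr,$$
$$\Phi(t)=t^{2q}\log^\kappa(e+1/t),\qquad \Phi(0)=0,\qquad r_k=\tanh(k/2).$$
The function $\Phi$ is increasing and $\Phi(2t)\asymp\Phi(t)$. For $X=H^\infty$, $V_g$ is the radial variation and $\kappa=-1$.

The condition $\sup V_g<\infty$ is sufficient for boundedness, by (5) below. Our principal result says how much of it is necessary, with no assumption on $g$.

**Theorem B.** *Suppose $\|T_g\|\le1$. Then:*

**(a)** *$d\mu_g=|g'|^q(1-|z|^2)^{-\beta q}dA$ is a Carleson measure with constant at most $C$.*

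**(b)** *$|\{V_g>\lambda\}|\le C\exp(-c\lambda^2\log^\kappa\lambda)$ for $\lambda\ge2$.*

**(c)** *For every $\xi\in\mathbb T$,*
$$\int_0^1\frac{\Phi(m_g(r\xi))}{1-r^2}\,dr\le\sum_{k\ge0}\Phi\Big(\max_{r_k\le r\le r_{k+1}}m_g(r\xi)\Big)\le C.$$

*Both (b) and (c) are sharp, including the logarithms:*

**(d)** *For each large $\lambda$ there is $g$ with $\|T_g\|\le1$ and $|\{V_g>\lambda\}|\ge\exp(-C\lambda^2\log^\kappa\lambda)$.*

**(e)** *A sequence $(w_k)_{k\ge0}$ has the form $w_k=(1-r_k^2)^sg'(r_k)$ for some $g\in T(X,H^\infty)$ if and only if $\sum\Phi(|w_k|)<\infty$.*

Thus, if $T_g$ is bounded on $H^\infty$, the radial variation of $g$ is finite almost everywhere, and its optimal tail bound is $\exp(-c\lambda^2/\log\lambda)$.

**Theorem C.** **(a)** *Suppose that $g$ is $n$-valent for some $n$, or that $\log g'$ is a Bloch function. Then $T_g:X\to H^\infty$ is bounded if and only if $\sup V_g<\infty$. It is compact if and only if the integrals $V_g(\xi)$ converge uniformly in $\xi$.*

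**(b)** *There are locally univalent $g_+,g_-\in T(X,H^\infty)$ with $V_{g_\pm}(1)=\infty$, and $g_0\notin T(X,H^\infty)$, such that $2|g_0'|\le|g_+'|+|g_-'|$ in $\mathbb D$.*

Part (a) contains the univalent criteria of [SSV] and [E], which concern $p=\infty$. By (b), boundedness is not equivalent to $g'\in\mathcal L$ for any solid vector space $\mathcal L$ of functions on $\mathbb D$. Here solid means that $\mathcal L$ contains every measurable function dominated in modulus by one of its members. This rules out all Carleson, tent space, Orlicz and mixed norm characterizations in terms of $|g'|$.

**Theorem D.** **(a)** *If $T_g$ is bounded but not compact on $H^\infty$, then it is bounded below on a copy of $\ell^\infty$ in $H^\infty$ and on a copy of $c_0$ in $A$. Consequently, compactness on $H^\infty$, weak compactness on $H^\infty$, weak compactness on $A$, and the inclusion $T_g(H^\infty)\subset A$ are equivalent.*

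**(b)** *For each $X$ in the above scale there is $g\in A$ with $\sup V_g<\infty$ such that $T_g:X\to H^\infty$ is not compact.*

In [CPPR, §§3 and 5] it is asked whether every bounded $T_g:A\to A$ is weakly compact, and whether bounded operators $T_g:X\to H^\infty$ are compact for spaces such as $H^2$. By Theorem D, both answers are negative.

The case $X=H^\infty$ also shows that Theorem 3.9 in the arXiv version of [CPPR] is incorrect. That theorem asserts weak compactness when $g\in A$ has bounded radial variation. Its proof applies Lemma 3.10 there to $A$, which does not satisfy the lemma's hypothesis.

Our main tool is the Gaussian windowed Fourier transform along a hyperbolic geodesic. Gaussian wave packets in logarithmic coordinates already occur in the counterexample in [SSV, §4]. We use them both as test functions and as symbols.

## 2. Proof of Theorem A

Let $\operatorname{osc}_\xi h$ be the diameter of the cluster set of $h\in H^\infty$ at $\xi$. We have $g=T_g1+g(0)\in H^\infty$. For a polynomial $P$,
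$$T_gP=Pg-P(0)g(0)-\int_0^zP'g, \tag{1}$$
and the last term is Lipschitz. Hence
$$|P(\xi)|\operatorname{osc}_\xi g=\operatorname{osc}_\xi T_gP\le2\|T_g\|\,\|P\|_X .$$
If $\xi\notin E$, this forces $\operatorname{osc}_\xi g=0$. Then $\operatorname{osc}_\xi T_gP=0$ for all $P$, and by density $\operatorname{osc}_\xi T_gf=0$ for all $f\in X$.

If rotations are isometries and $E\ne\emptyset$, then $\|P\|_\infty\le C\|P\|_X$ for all polynomials, so $X\subset A$. Conversely, suppose $X\subset A$. There is $g\notin A$ with $T_g$ bounded on $H^\infty$ [AJS, Proposition 2.12]. Then $g\in T(X,H^\infty)$ but $T_g1\notin A$. ∎

To recover part 2 of the theorem in [CPPR], let $X$ satisfy its hypotheses. By reflexivity, a bounded sequence converging pointwise to $f\in X$ converges weakly to $f$. Applied to dilates, which lie in the closure of the polynomials, this shows that polynomials are dense. Applied to $z^n$, it shows that $E=\emptyset$.

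## 3. The main inequality

Put $a=\pi/2$ and $S=\{u=x+iy:|y|<a\}$, and write $\delta=a-|y|\asymp\cos y$. The map $\tau(u)=\tanh(u/2)$ takes $S$ conformally onto $\mathbb D$. With $J=1-\tau^2=2\tau'$ we have $1-|\tau|^2=|J|\cos y$. The hyperbolic distance $d$ has length element
$$\frac{2|dz|}{1-|z|^2}=\frac{|du|}{\cos y}\ge|du|.$$

For $\xi\in\mathbb T$ set
$$F(u)=f(\xi\tau(u))J(u)^{1-s},\qquad \varphi(u)=g'(\xi\tau(u))J(u)^s,$$
with powers of $J$ positive on $\mathbb R$. Then
$$T_gf(\xi\tau(u))=\frac\xi2\int_0^uF\varphi,\qquad \tilde m(u):=m_g(\xi\tau(u))=(\cos y)^s|\varphi(u)|, \tag{2}$$
and $V_g(\xi)=\frac12\int_0^\infty|\varphi(x)|^q\,dx$.

By the standard conformal transfer, $\|f\|_X$ is comparable, in our three cases respectively, to
$$\|F\|=\sup_y\|F(\cdot+iy)\|_{L^p(\mathbb R)},\qquad \Big(\iint_S|F|^p\delta^{\beta p-1}\Big)^{1/p},\qquad \sup_S\delta^\beta|F|.$$

Let $n_j=\sup_y\delta^\beta\|F(\cdot+iy)\|_{L^p(j,j+1)}$ for $j\in\mathbb Z$. Then
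$$\|(n_j)\|_{\ell^p}\lesssim\|F\|. \tag{3}$$
This is trivial for $p=\infty$. For $p<\infty$ and $\beta>0$, integrate the sub-mean value inequality for $|F|^p$ on discs of radius $\delta/2$ to get
$$n_j^p\lesssim\iint_{j-1<x<j+2}|F|^p\delta^{\beta p-1}.$$
For $\beta=0$, the Poisson representation bounds $\sup_y|F(x+iy)|$ by the Hardy–Littlewood maximal functions of the two boundary functions, and (3) follows because $p>1$.

Evaluation at $z$ has norm comparable to $(1-|z|^2)^{s-1}$ on $X$, and $(1-|z|^2)|f(z)g'(z)|\le\|T_gf\|_\infty$. Hence
$$|F(u)|\lesssim\delta^{s-1}\|F\|,\qquad m_g\lesssim\|T_g\|. \tag{4}$$
Also (2), (3) and Hölder's inequality give
$$|T_gf(r\xi)|\lesssim\|f\|_X\,V_g(\xi)^{1/q}. \tag{5}$$

For real $N\ge2$ put
$$\varepsilon_N=N^se^{-aN},\qquad \eta_N=N^{1/q}e^{-2aN},\qquad \Lambda_N=(\varepsilon_N/\eta_N)^q=N^{-\beta q}e^{aqN}.$$
The first two decrease to $0$ and the third increases to $\infty$. Direct computation gives
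$$\Phi(\varepsilon_N)\asymp\eta_N^q,\qquad \eta_N^{-q}=\Lambda_N^2N^\kappa\asymp\Lambda_N^2\log^\kappa\Lambda_N. \tag{6}$$

**Lemma 1.** *Let $\|T_g\|\le1$ and $\xi\in\mathbb T$. There are numbers $b_k\ge0$, $k\in\mathbb Z$, with $\sum b_k^q\le C$, such that*
$$|\varphi(x+iy)|\le Ce^{N|y|}\varepsilon_N\Big(\frac{b_k}{\eta_N}+R_k(\nu)\Big) \tag{7}$$
*whenever $|x-k|\le1$, $|y|\le\frac12$, $N\ge2$ and $\frac1{2N}\le\nu\le\frac1N$. Here*
$$R_k(\nu)=\sum_\pm\int_{\mathbb R}\tilde m\big(v\pm i(a-\nu)\big)e^{-(v-k)^2}dv .$$

*Proof.* By (2) and (4), $\varphi$ is bounded on closed substrips of $S$. Define
$$W_k(t)=\int_{\mathbb R}\varphi(v)e^{-(v-k)^2-itv}dv,\qquad b_k=\sup_{t\in\mathbb R}(1+|t|)^\beta e^{-a|t|}|W_k(t)|.$$
For a finitely supported sequence $(c_k)$ and arbitrary real $t_k$, let
$$F(u)=\sum_kc_k(1+|t_k|)^\beta e^{-a|t_k|}e^{-(u-k)^2-it_ku}. \tag{8}$$
Then
$$|F(u)|\lesssim\sum_k|c_k|(1+|t_k|)^\beta e^{-|t_k|\delta}e^{-(x-k)^2}.$$

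We claim that $\|F\|\lesssim\|c\|_{\ell^p}$, uniformly in $(t_k)$. For $p=\infty$, use $\delta^\beta(1+|t|)^\beta e^{-|t|\delta}\lesssim1$. For $p<\infty$, Jensen's inequality gives
$$|F(u)|^p\lesssim\sum_k|c_k|^p(1+|t_k|)^{\beta p}e^{-p|t_k|\delta}e^{-(x-k)^2}.$$
Integrate in $x$. If $\beta>0$, also use $\int_0^a(1+|t|)^{\beta p}e^{-p|t|\delta}\delta^{\beta p-1}d\delta\lesssim1$. This proves the claim.

By (2),
$$\Big|\sum_kc_k(1+|t_k|)^\beta e^{-a|t_k|}W_k(t_k)\Big|=\Big|\int_{\mathbb R}F\varphi\Big|\lesssim\|c\|_{\ell^p}.$$
Since $(c_k)$ and $(t_k)$ are arbitrary, $\|b\|_{\ell^q}\le C$.

Next, move the line of integration in $W_k(t)$ to height $-(a-\nu)\operatorname{sgn}t$. This gives
$$|W_k(t)|\lesssim\nu^{-s}e^{-(a-\nu)|t|}R_k(\nu). \tag{9}$$
By Fourier inversion and analytic continuation,
$$\varphi(u)e^{-(u-k)^2}=\frac1{2\pi}\int_{\mathbb R}W_k(t)e^{itu}dt,\qquad |y|\le\tfrac12 .$$
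By the definition of $b_k$, the range $|t|\le N$ contributes at most $Cb_kN^{-\beta}e^{(a+|y|)N}$. By (9), the range $|t|>N$ contributes at most $CN^se^{-(a-|y|)N}R_k(\nu)$, because $a-\nu-|y|\ge a-1>0$ and $N\nu\le1$. Since $N^{-\beta}e^{aN}=\varepsilon_N/\eta_N$, this proves (7). ∎

## 4. Proof of Theorem B(a)–(c)

**Proof of (c).** The first inequality holds because $\int_{r_k}^{r_{k+1}}dr/(1-r^2)=\frac12$. For the second, let $M_k=\max_{[k,k+1]}|\varphi|$. By (4), $R_k(\nu)\lesssim1$.

If $b_k=0$, letting $N\to\infty$ in (7) with $y=0$ gives $M_k=0$. Otherwise, since $b_k\le C$, we can choose $N\ge2$ with $\eta_N\asymp b_k$. Then (7) gives $M_k\lesssim\varepsilon_N$, so $\Phi(M_k)\lesssim b_k^q$ by (6). Now sum over $k$.

**An estimate for $V_g$.** Take $y=0$ in (7), with the same $N$ for all $k$. Raise to the power $q$, apply Jensen's inequality to $R_k(\nu)$, sum over $k$, and average over $\nu$. We obtain
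$$V_g(\xi)\le C_1\big(\Lambda_N+\varepsilon_N^qZ_N(\xi)\big),\qquad Z_N(\xi)=N\iint_{\frac1{2N}\le\delta\le\frac1N}\tilde m^q\,dx\,dy. \tag{10}$$

Substitute $z=\xi\tau(u)$. We have $dx\,dy\asymp|\xi^2-z^2|^{-2}dA(z)$. On the image $\Omega$ of the domain of integration, $|\xi^2-z^2|\asymp N(1-|z|)$. Since $d\mu_g=m_g^q\,dA/(1-|z|^2)$, it follows that
$$Z_N(\xi)\lesssim\int_\Omega\frac{d\mu_g(z)}{N(1-|z|)}.$$

For $z=re^{i\theta}$ put $z_N=r^Ne^{i\theta}$. On $\Omega$ we have $N(1-r)\lesssim1$, and therefore $1-|z_N|\asymp N(1-r)$. Moreover, on $\Omega$,
$$\min_\pm|\xi\pm z_N|\le|\xi^2-z^2|+(1-r^N)\lesssim1-|z_N|.$$
With $\mathcal P$ denoting the Poisson kernel, we conclude that
$$Z_N(\xi)\lesssim B_N(\xi)+B_N(-\xi),\qquad B_N(\xi)=\int_{\mathbb D}\mathcal P(z_N,\xi)\,d\mu_g(z). \tag{11}$$
The constants in (10) and (11) do not depend on $N$.

**Proof of (a).** The mean of $B_N$ is $\mu_g(\mathbb D)$, and $\mu_g(\mathbb D)\lesssim\int_{\mathbb T}V_g$. So (10) and (11) give
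$$\mu_g(\mathbb D)\le C\Lambda_N+C\varepsilon_N^q\,\mu_g(\mathbb D).$$
Fixing a large $N$, we get $\mu_g(\mathbb D)\le C$, provided $\mu_g(\mathbb D)$ is finite.

To remove this proviso, consider $g_\rho(z)=g(\rho z)$. It is a Poisson average of rotations of $g$, so $\|T_{g_\rho}\|\le1$. Also $\mu_{g_\rho}$ is finite, since $\beta q<1$. Fatou's lemma now gives $\mu_g(\mathbb D)\le C$ in general.

Let $\chi$ be an automorphism of $\mathbb D$. The map $Uf=(f\circ\chi)(\chi')^{1-s}$ is a surjective isometry of $X$. Define $h$ by $h'=(g'\circ\chi)(\chi')^s$. Then
$$T_hUf=(T_gf)\circ\chi-T_gf(\chi(0)),$$
so $\|T_h\|\le2$. Since $m_h=m_g\circ\chi$, a change of variables gives
$$\int_{\mathbb D}|(\chi^{-1})'|\,d\mu_g=\mu_h(\mathbb D)\le C .$$
This is the conformally invariant form of the Carleson condition [G, Chapter VI].

**Proof of (b).** The preimage of a Carleson box under $z\mapsto z_N$ lies in the same box. So the image of $\mu_g$ under this map is a Carleson measure, uniformly in $N$, and $B_N$ is its balayage.

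The balayage of a Carleson measure has mean and BMO norm bounded by a multiple of the Carleson constant [G, Chapter VI]. The John–Nirenberg inequality and (11) therefore give
$$|\{Z_N>t\}|\le Ce^{-ct}\qquad(t>0,\ N\ge2).$$
For large $\lambda$, choose $N$ with $2C_1\Lambda_N=\lambda$. By (10) and (6), $V_g(\xi)>\lambda$ implies
$$Z_N(\xi)>\eta_N^{-q}\asymp\lambda^2\log^\kappa\lambda .$$
This proves (b) for large $\lambda$. The remaining values are covered by enlarging $C$. ∎

## 5. Proof of Theorem B(d), (e)

Every analytic $\varphi$ on $S$ determines a symbol $g$ through $\varphi=(g'\circ\tau)J^s$ and $g(0)=0$.

**Lemma 2.** *Let $k$ range over a subset of $\mathbb Z$. Let $N_k\ge2$, and let $\psi_k$ be analytic in $S$ with $|\psi_k(u)|\le Ce^{-(x-k)^2}$. Then the symbol determined by*
$$\varphi(u)=\sum_k\varepsilon_{N_k}e^{iN_ku}\psi_k(u)$$
*satisfies $\|T_g\|\lesssim1+\|(\eta_{N_k})\|_{\ell^q}$.*

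*Proof.* Since $|\varepsilon_Ne^{iNu}|\le N^se^{-N\delta}\lesssim\delta^{-s}$, the series converges locally uniformly. Let $\|F\|\le1$. Integrate $F$ times the $k$th term from $0$ to $u$ along a vertical segment, a horizontal segment at height $a-1/N_k$, and a second vertical segment.

By (4), a vertical segment with abscissa $x$ contributes at most
$$Ce^{-(x-k)^2}\int_0^\infty N_k^se^{-N_k\delta}\delta^{s-1}d\delta\lesssim e^{-(x-k)^2}.$$
These contributions have bounded sum over $k$. The horizontal segment contributes at most
$$CN_k^se^{-2aN_k}\,N_k^\beta\sum_jn_je^{-|j-k|}=C\eta_{N_k}\sum_jn_je^{-|j-k|}.$$
By (3) and the inequalities of Hölder and Young, these contributions sum to at most $C\|(\eta_{N_k})\|_{\ell^q}$. ∎

**Proof of (e).** Necessity follows from (c). For sufficiency, we may assume after scaling that $|w_k|\le\varepsilon_2$ for all $k$. For each $k$ with $w_k\ne0$, choose $N_k$ with $\varepsilon_{N_k}=|w_k|$, and put
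$$\psi_k(u)=\frac{w_k}{|w_k|}\,e^{-iN_kk}\,e^{-(u-k)^2}\,\frac{\sin\pi(u-k)}{\pi(u-k)}.$$
By (6), $\sum\eta_{N_k}^q<\infty$, so $T_g$ is bounded by Lemma 2. Finally, $(1-r_k^2)^sg'(r_k)=\varphi(k)=w_k$ for every $k\ge0$.

**Proof of (d).** For large $N$ put
$$L=\lfloor\eta_N^{-q}\rfloor,\qquad \Theta(u)=\sum_{k=0}^Le^{-(u-k)^2},\qquad \varphi(u)=\varepsilon_Ne^{iNu}\Theta(u).$$
Lemma 2 gives $\|T_g\|\le C$. We have $\Theta\ge e^{-1}$ on $[0,L]$ and $|\Theta'|\le C$ in $S$. So $m_g(\tau(u))\gtrsim\varepsilon_N$ whenever $\operatorname{dist}(u,[0,L])\le1/N$.

If $0\le r\le r_L$ and $|\theta|\le e^{-L}/N$, then $d(r,re^{i\theta})\le|\theta|\sinh L\le1/N$. Hence
$$V_g(e^{i\theta})\gtrsim L\varepsilon_N^q\asymp\Lambda_N$$
on an arc of measure $e^{-L}/(\pi N)\ge e^{-2L}$. Divide $g$ by $C$, and choose $N$ so that $\Lambda_N$ is a sufficiently large fixed multiple of $\lambda$. Then $L\asymp\lambda^2\log^\kappa\lambda$ by (6), which proves (d). ∎

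## 6. Proof of Theorem C

**(a)** We use only the following property of $g$: for some $K$,
$$m_g(w)\le Ke^{Kd(z,w)}\max_{d(z,\zeta)\le1/2}m_g(\zeta)\qquad(z,w\in\mathbb D). \tag{12}$$
Since $\log(1-|z|^2)$ is Lipschitz for $d$, this property does not depend on $s$. It holds if $\log g'$ is a Bloch function, because then $\log m_g$ is Lipschitz for $d$.

For $n$-valent $g$ we use Cartwright's theorem [H, Chapter 2]: if $h=\sum_{j\ge1}a_j\zeta^j$ takes each value at most $n$ times in $\mathbb D$, then
$$|h(\zeta)|\le C_n\max_{j\le n}|a_j|\,(1-|\zeta|)^{-2n}.$$
Apply it to $h=g\circ\chi-g(z)$, where $\chi$ is an automorphism with $\chi(0)=z$. Cauchy's estimates give
$$(1-|\zeta|^2)|h'(\zeta)|\le C_n'e^{2nd(0,\zeta)}\max_{d(0,v)\le1/2}(1-|v|^2)|h'(v)|.$$
This is (12) with $s=1$.

The condition $\sup V_g<\infty$ is sufficient by (5). Conversely, let $\|T_g\|\le1$, fix $\xi$, and put
$$M_k^*=\max\{|\varphi(u)|:|x-k|\le1,\ |y|\le\tfrac12\}.$$
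This rectangle contains the hyperbolic ball of radius $\frac12$ about $k$. The hyperbolic distance from $k$ to $v\pm i(a-1/N)$ is at most $|v-k|+\log N+C$. So (12) gives $R_k(1/N)\le C_KN^KM_k^*$, and (7) becomes
$$M_k^*\le Ce^{N/2}\frac{\varepsilon_N}{\eta_N}\,b_k+C_KN^{K+s}e^{-(a-1/2)N}M_k^* .$$
Choose $N$, depending only on $K$, so that the last coefficient is at most $\frac12$. Then $M_k^*\le C_Kb_k$, and
$$V_g(\xi)\le\sum_k(M_k^*)^q\le C_K.$$

By Montel's theorem, $T_g$ is compact exactly when $\|T_gf_j\|_\infty\to0$ for every bounded sequence $(f_j)$ in $X$ that tends to $0$ locally uniformly. If the integrals $V_g(\xi)$ converge uniformly, this follows by applying Hölder's inequality to their tails, as in (5).

Conversely, let $T_g$ be compact. Consider the test functions (8) with $\|c\|_{\ell^p}\le1$ and $c_k=0$ for $k<j$. They are bounded in norm and tend to $0$ locally uniformly as $j\to\infty$, uniformly in all the choices. The proof of Lemma 1 therefore gives $\sup_\xi\sum_{k\ge j}b_k^q\to0$. Since $M_k^*\le C_Kb_k$, the integrals $V_g(\xi)$ converge uniformly.

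**(b)** In $S$ we have $\operatorname{Re}(u^2+4)>x^2+1$. Thus $|u^2+4|\asymp(1+|x|)^2$ and $|x\arg(u^2+4)|\le\pi$. Let $g_0$ and $g_\pm$ be determined by
$$\varphi_0=(u^2+4)^{-\frac1{2q}},\qquad \varphi_\pm=(u^2+4)^{-\frac1{2q}(1\mp iu/a)} .$$
These functions have no zeros, and $\varphi_0^2=\varphi_+\varphi_-$. Hence $2|g_0'|\le|g_+'|+|g_-'|$. Also
$$|\varphi_\pm(x+iy)|\asymp(1+|x|)^{-(1\pm y/a)/q}.$$
In particular, $V_{g_\pm}(1)=\infty$.

The function $\varphi_\pm$ is bounded in $S$ and belongs to $L^q$ on the line $y=\pm1$. Integrate $F\varphi_\pm$ along this line and two vertical segments. By (3) and (4), $T_{g_\pm}$ is bounded.

For $\varphi_0$, which is positive on $\mathbb R$, we have $b_k\ge W_k(0)\gtrsim(1+|k|)^{-1/q}$. So $(b_k)\notin\ell^q$, and $T_{g_0}$ is unbounded by the proof of Lemma 1. ∎

## 7. Proof of Theorem D

**(a)** We use the classical peak function method. Since $T_g$ is not compact, there are $\gamma>0$, points $z_n\in\mathbb D$, and functions $f_n\to0$ locally uniformly, such that $\|f_n\|_\infty\le1$ and $|T_gf_n(z_n)|>\gamma$. Replacing each $f_n$ by a dilate, we may assume $f_n\in A$. The functions $h_n=T_gf_n$ are uniformly bounded and tend to $0$ locally uniformly. So we may also assume $z_n\to\xi\in\mathbb T$.

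Let $P_j=((1+\bar\xi z)/2)^j$. Then
$$T_g(P_jf_n)=P_jh_n-\int_0^zP_j'h_n .$$
The last term is bounded by $\|P_j'\|_\infty\int_0^1\max_{|z|=r}|h_n|\,dr$, which tends to $0$ as $n\to\infty$. Since $P_j(\xi)=1$, there is $n_j$ with $\|T_g(P_jf_{n_j})\|_\infty>\gamma/2$. Since $P_l\to0$ locally uniformly in $\mathbb D$, there is $l_j$ such that
$$u_j=(1-P_{l_j})P_jf_{n_j}\quad\text{satisfies}\quad\|T_gu_j\|_\infty>\gamma/2 .$$

We have $u_j\in A$, $|u_j|\le2$ and $u_j(\xi)=0$. Moreover, $u_j\to0$ uniformly on compact subsets of $\overline{\mathbb D}\setminus\{\xi\}$. After passing to a subsequence, the sets $\{|u_j|\ge2^{-j}\}$, $j\ge1$, are pairwise disjoint, so $\sum|u_j|\le3$. Thus $Qc=\sum c_ju_j$ defines a bounded operator from $\ell^\infty$ to $H^\infty$ that maps $c_0$ into $A$.

Rosenthal's theorem [R, §1] states that a bounded operator $R$ from $\ell^\infty$ to a Banach space with $\inf\|Re_j\|>0$ is bounded below on $\ell^\infty(M)$ for some infinite set $M$. Apply it to $R=T_gQ$. The required subspaces are $Q\ell^\infty(M)$ and $Qc_0(M)$.

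Hence a noncompact $T_g$ is weakly compact neither on $H^\infty$ nor on $A$. Its range is nonseparable, so it is not contained in $A$. Conversely, a compact $T_g$ maps $H^\infty$ into $A$ [CPPR, Theorem 1.7]. This gives the equivalences.

**(b)** For each $n\ge1$ we first construct functions $G,f$, analytic on $\overline{\mathbb D}$ and depending on a parameter $\rho<1$. For $\rho$ close to $1$ they will satisfy
$$\sup V_G\le C,\qquad\|f\|_X\le C,\qquad|T_Gf(1)|\ge\tfrac14,\qquad\|G\|_\infty\le2^{-n},$$
with $C$ independent of $n$ and $\rho$. In addition, $G'$ and $f$ will tend to $0$ uniformly on compact subsets of $\overline{\mathbb D}\setminus\{1\}$ as $\rho\to1$.

*Case $s<1$.* Take $G(0)=0$ and
$$G'=\frac{(1-\rho)^{2-s}}{(1-\rho z)^2},\qquad f=\frac{(1-\rho)^{1+s}}{(1-\rho z)^2}.$$
The bound $\|f\|_X\le C$ is the standard kernel estimate. The bound on $V_G$ follows from
$$\int_0^1(1-\rho r)^{-2q}(1-r)^{sq-1}dr\lesssim(1-\rho)^{(s-2)q}.$$
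Finally, $T_Gf(1)\to\frac13$ and $\|G\|_\infty\le(1-\rho)^{1-s}\to0$.

*Case $s=1$, that is, $X=H^\infty$.* Put $L=25\cdot2^n$, $\rho'=1-e^{-L}(1-\rho)$, and
$$\ell(z)=\log\frac{1-\rho z}{1-\rho'z},\qquad G=\frac{e^{i\ell}-1}{L},\qquad f=e^{-i\ell}-1 .$$
Here $|\operatorname{Im}\ell|<\pi$, $\ell(0)=0$, $\ell(1)=L$ and $|\ell'(z)|\le\ell'(|z|)$. Hence $V_G\le e^\pi$, $|f|\le25$ and $|G|\le2^{-n}$. Also $T_Gf(1)=i-G(1)$ has modulus at least $\frac12$. Both $\ell$ and $\ell'$ tend to $0$ uniformly away from $1$ as $\rho\to1$.

*Summing the blocks.* Choose disjoint open arcs $I_n\subset\mathbb T$ with centres $\xi_n$, and put
$$U_n=\{r\zeta:\zeta\in I_n,\ 1-1/n<r\le1\}.$$
Fix a small $\vartheta>0$. Let $G_n(z)=G(\bar\xi_nz)$ and $f_n(z)=f(\bar\xi_nz)$, with $\rho=\rho_n$ so close to $1$ that $|G_n'|+|f_n|\le\vartheta2^{-n}$ outside $U_n$. Then $g=\sum G_n\in A$.

Each radius meets at most one $U_n$. Minkowski's inequality therefore gives $\sup V_g<\infty$ and $V_{g-G_n}(\xi_n)^{1/q}\le C\vartheta$. By (5), for small $\vartheta$,
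$$\|T_gf_n\|_\infty\ge\tfrac14-C\vartheta\ge\tfrac18 .$$
Since $(f_n)$ is bounded in $X$ and tends to $0$ locally uniformly, $T_g$ is not compact. ∎

For $X=H^\infty$, this operator maps $A$ into $A$ by (1) and the density of polynomials. By part (a), it is not weakly compact on $A$.

## References

[AJS] A. Anderson, M. Jovovic, W. Smith, *Some integral operators acting on $H^\infty$*, Integral Equations Operator Theory 80 (2014); arXiv:2402.06774.

[CPPR] M. D. Contreras, J. A. Peláez, Ch. Pommerenke, J. Rättyä, *Integral operators mapping into the space of bounded analytic functions*, J. Funct. Anal. 271 (2016); arXiv:1604.01214.

[E] T. Eklund, M. Lindström, M. M. Pirasteh, A. H. Sanatpour, N. Wikman, *Generalized Volterra operators mapping between Banach spaces of analytic functions*, arXiv:1803.03008.

[G] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[H] W. K. Hayman, *Multivalent Functions*, 2nd ed., Cambridge University Press, 1994.

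[L] Q. Lin, *Volterra type operators on weighted Banach spaces of analytic functions*, arXiv:1805.10738.

[PRW1] J. A. Peláez, J. Rättyä, F. Wu, *Integral operators induced by symbols with non-negative Maclaurin coefficients mapping into $H^\infty$*, J. Geom. Anal. 32 (2022).

[PRW2] J. A. Peláez, J. Rättyä, F. Wu, *Volterra-type operators mapping weighted Dirichlet space into $H^\infty$*, arXiv:2211.03351.

[R] H. P. Rosenthal, *On relatively disjoint families of measures, with some applications to Banach space theory*, Studia Math. 37 (1970), 13–36.

[SSV] W. Smith, D. M. Stolyarov, A. Volberg, *Uniform approximation of Bloch functions and the boundedness of the integration operator on $H^\infty$*, Adv. Math. 314 (2017); arXiv:1604.05433.
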